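\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}[1]{\mathbb R^{#1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cS}{\mathscr S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\WF}{\mathrm{WF}_G}
\newcommand{\HWF}{\mathrm{HWF}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Homogeneous and Gabor wave front sets: a short proof]{A short proof that the homogeneous and the Gabor wave front set coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

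\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schulz and Wahlberg that the homogeneous wave front set of a tempered distribution equals its Gabor wave front set. We freeze the symbol at the center of a wave packet and absorb the error into the window of the short-time Fourier transform. No composition formula, parametrix or $L^2$-boundedness theorem is needed. The same argument identifies the anisotropic versions of the two sets.
\end{abstract}

\keywords{Gabor wave front set, homogeneous wave front set, short-time Fourier transform, wave packets. MSC 2020 codes: 35A18, 35S05, 35A22.}

\maketitle

\section{Introduction}

This note gives a new proof of the identity $\WF(u)=\HWF(u)$ for $u\in\cS'(\rr d)$, due to Schulz and Wahlberg \cite[Theorem~5.1]{SW}. Both sets record the directions in phase space along which $u$ fails to behave like a Schwartz function. The Gabor wave front set $\WF(u)$ detects them by testing $u$ against wave packets. The homogeneous wave front set $\HWF(u)$ detects them by applying operators $a^w(hx,hD)$, where $a$ has compact support and $h\to0$.

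The first set goes back to H\"ormander's work on quadratic hyperbolic operators \cite{Ho}, where it is described both by Shubin symbols and by Gaussian wave packets. Rodino and Wahlberg \cite{RW1} extended the description to arbitrary Schwartz windows and to Gabor frames. The second set was introduced by Nakamura \cite{Na} for Schr\"odinger equations, and Ito \cite{It} related it to Wunsch's quadratic scattering wave front set. A survey is given in \cite{RT}.

The harder inclusion is $\WF(u)\subseteq\HWF(u)$. Nakamura's definition supplies a single symbol $a$ with $a(z_0)=1$, and one must in some sense divide by it. In \cite{SW} this is done by building a calculus of dilated Shubin symbols, with asymptotic sums, a composition theorem, a parametrix and a change of quantization. The rest of that proof uses two estimates of oscillatory integrals and the Calder\'on--Vaillancourt theorem. Later accounts such as \cite{RT,FI} refer to \cite{SW} for the result, and we know of no other published proof. One could instead conjugate $a^w(hx,hD)$ into $a^w(x,h^2D)$ by a dilation, as in \cite[Section~2.1]{Zh}, and appeal to the FBI description of the semiclassical wave front set \cite{Ma,Zw}. This moves the calculus and the parametrix into the references, but does not remove them.

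Our proof uses none of these tools, and divides only by the number $a(z)$. On a wave packet centered at $z/h$, the operator $a^w(hx,hD)$ acts as multiplication by $a(z)$, up to $h$ times a wave packet with the same center and another window. If all windows are treated at once, each decay estimate therefore improves itself by a factor $h$. The only operator estimate we need is that Weyl operators preserve the Schwartz space, uniformly over bounded sets of symbols. We prove it in a few lines, and it yields the opposite inclusion as well. Beyond that the proof uses only the inversion formulas for the Fourier and the short-time Fourier transform.

Several ingredients are borrowed. Taylor expansion of a symbol at the center of a wave packet is classical in the theory of coherent states \cite{He,CR}. Induction on the rate of decay for all windows simultaneously is used by Kato and his coauthors to propagate singularities of Schr\"odinger equations, see \cite{KI} and \cite[Section~3]{KOY}. A related iteration for the classical wave front set appears in \cite{KKI}. What we add is the observation that such an induction can replace the parametrix, and with it the whole calculus of \cite{SW}. For the easier inclusion we split the inversion integral as in \cite{SW}, but replace the nonstationary phase analysis by a remark on supports.

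Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:wf} defines the two sets. The operator estimate is proved in Section~\ref{sec:prep} and the theorem in Section~\ref{sec:main}. Two complements follow, neither of which is used in that proof. Section~\ref{sec:aniso} treats anisotropic dilations, and Appendix~\ref{app} recovers H\"ormander's description by Shubin symbols with the same method.

\section{Preliminaries}\label{sec:prelim}

Throughout, $h\in(0,1]$, and $\cO(h^\infty)$ means $\cO(h^N)$ for every $N$. We set $\eabs{x}=(1+|x|^2)^{1/2}$, and $\lesssim$ denotes inequality up to a constant factor. The pairing $(\cdot,\cdot)$ of $\cS'(\rr d)$ with $\cS(\rr d)$ extends the $L^2$ inner product and is conjugate linear in the second argument. A subset of $\cS(\rr d)$ is \emph{bounded} if each seminorm
\[
\rho_k(\psi)=\max_{|\alpha|\le k}\ \sup_{y\in\rr d}\eabs{y}^k|\partial^\alpha\psi(y)|
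\]
is bounded on it.

For $z=(x,\xi)\in\rr{2d}$ let $\Pi(z)\psi(y)=e^{iy\cdot\xi}\psi(y-x)$. This operator is unitary on $L^2(\rr d)$. The short-time Fourier transform of $u\in\cS'(\rr d)$ with window $\psi\in\cS(\rr d)$ is
\[
V_\psi u(z)=(u,\Pi(z)\psi).
\]
We have $|(u,g)|\lesssim\rho_k(g)$ for some $k$, and $\rho_k(\Pi(z)\psi)\lesssim\eabs{z}^{2k}\rho_k(\psi)$ by Leibniz' rule. Hence there is an integer $M\ge0$, depending only on $u$, such that
\begin{equation}\label{eq:temp}
|V_\psi u(z)|\lesssim\rho_M(\psi)\eabs{z}^M,\qquad \psi\in\cS(\rr d),\quad z\in\rr{2d}.
\end{equation}
We fix an arbitrary $\fy\in\cS(\rr d)$ with $\|\fy\|_{L^2}=1$. The inversion formula \cite[Corollary~11.2.7]{Gr} states that
\begin{equation}\label{eq:inv}
(u,g)=(2\pi)^{-d}\int_{\rr{2d}}V_\fy u(z)\,(\Pi(z)\fy,g)\,\dd z,\qquad u\in\cS'(\rr d),\quad g\in\cS(\rr d).
\end{equation}

For $m\ge0$ let $S_m$ be the space of $b\in C^\infty(\rr{2d})$ such that $|\partial^\alpha b(\zeta)|\le C_\alpha\eabs{\zeta}^m$ for all $\alpha$. A family in $S_m$ is \emph{bounded} if the same constants $C_\alpha$ serve for all its members. The Weyl operator $b^w=b^w(x,D)$ acts on $\psi\in\cS(\rr d)$ by the iterated integral
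\begin{equation}\label{eq:weyl}
\begin{aligned}
b^w\psi(x)&=(2\pi)^{-d}\int_{\rr d}e^{ix\cdot\xi}F(x,\xi)\,\dd\xi,\\
F(x,\xi)&=\int_{\rr d}e^{-iy\cdot\xi}\,b\Big(\frac{x+y}2,\xi\Big)\psi(y)\,\dd y.
\end{aligned}
\end{equation}
The proof of Lemma~\ref{lem:bdd} shows that the integrals converge and that $b^w\psi\in\cS(\rr d)$. As usual, $b^w$ is extended to $\cS'(\rr d)$ by $(b^wu,g)=(u,\overline b{}^{\,w}g)$. Fourier inversion gives $1^w=I$, and translating $(y,\xi)$ by $z$ in \eqref{eq:weyl} gives
\begin{equation}\label{eq:cov}
b^w\,\Pi(z)=\Pi(z)\,b(z+\cdot)^w,\qquad z\in\rr{2d}.
\end{equation}

\section{The two wave front sets}\label{sec:wf}

Let $u\in\cS'(\rr d)$ and $z_0\in\rr{2d}\setminus\{0\}$. Both wave front sets are subsets of $\rr{2d}\setminus\{0\}$.

\subsection{The Gabor wave front set}

\begin{defn}\label{def:gabor}
We say that $z_0\notin\WF(u)$ if $z_0$ lies in an open cone $\Gamma\subseteq\rr{2d}\setminus\{0\}$ on which $\eabs{z}^NV_\fy u(z)$ is bounded for every $N$.
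\end{defn}

This is the form of the definition with which the theorem is proved in \cite{SW}. We do not need to know that it is independent of $\fy$, as this will follow from Theorem~\ref{thm:main}.

As noted in \cite{SW}, we have $z_0\notin\WF(u)$ if and only if
\begin{equation}\label{eq:G}
\sup_{z\in U}|V_\fy u(z/h)|=\cO(h^\infty)
\end{equation}
for some bounded open set $U\ni z_0$. Indeed, given $\Gamma$, let $U$ be a ball about $z_0$ with closure in $\Gamma$. Given $U$, let $\Gamma=\{z\ne0:|z_0|z/|z|\in U\}$. For $z\in\Gamma$ apply \eqref{eq:G} with $h=|z_0|/|z|$ if $|z|\ge|z_0|$, and \eqref{eq:temp} otherwise.

\subsection{The homogeneous wave front set}

Write $a_h(z)=a(hz)$, so that $a_h^w=a^w(hx,hD)$.

\begin{defn}
We say that $z_0\notin\HWF(u)$ if some $a\in C_c^\infty(\rr{2d})$ with $a(z_0)=1$ satisfies
\begin{equation}\label{eq:H}
\|a_h^wu\|_{L^2}=\cO(h^\infty).
\end{equation}
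\end{defn}

\section{Preparation for the proof}\label{sec:prep}

The following standard fact is our only estimate for pseudodifferential operators.

\begin{lem}\label{lem:bdd}
Let $m\ge0$. If $b$ ranges over a bounded subset of $S_m$ and $\psi$ over a bounded subset of $\cS(\rr d)$, then $b^w\psi$ ranges over a bounded subset of $\cS(\rr d)$.
\end{lem}

\begin{proof}
All bounds below are uniform in $b$ and $\psi$. Each derivative of $b((x+y)/2,\xi)\psi(y)$ is $\cO(\eabs{x}^m\eabs{\xi}^m\eabs{y}^{-N})$ for every $N$. Differentiating the integral $F$ in \eqref{eq:weyl} and integrating by parts in $y$, we get $|\xi^\mu\partial_{x,\xi}^\gamma F|\lesssim\eabs{x}^m\eabs{\xi}^m$ for all $\mu,\gamma$. Hence
\[
|\partial_{x,\xi}^\gamma F(x,\xi)|\lesssim\eabs{x}^m\eabs{\xi}^{-N}\quad\text{for all }\gamma,N.
\]
After integration by parts in $\xi$, the function $x^\beta\partial^\alpha(b^w\psi)(x)$ is a finite linear combination of integrals $\int e^{ix\cdot\xi}\xi^\mu\partial_{x,\xi}^\gamma F\,\dd\xi$, so it is $\cO(\eabs{x}^m)$. Since $\alpha$ and $\beta$ are arbitrary and $m$ is fixed, the lemma follows.
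\end{proof}

We shall apply the lemma to a symbol recentered at $z/h$. For $a\in C_c^\infty(\rr{2d})$, formula \eqref{eq:cov} reads
\begin{equation}\label{eq:covh}
a_h^w\,\Pi(z/h)=\Pi(z/h)\,a_{z,h}^w,\qquad\text{where}\quad a_{z,h}(\zeta)=a(z+h\zeta).
\end{equation}

\section{Proof of the equality}\label{sec:main}

\begin{thm}[Schulz--Wahlberg]\label{thm:main}
Every $u\in\cS'(\rr d)$ satisfies $\WF(u)=\HWF(u)$.
\end{thm}

\begin{proof}
Let $a\in C_c^\infty(\rr{2d})$, and let $U\subseteq\rr{2d}$ be bounded and open.

\smallskip
\emph{Step 1. If $|a|\ge\ep>0$ on $U$, then \eqref{eq:H} implies \eqref{eq:G}.}

Write $a_{z,h}=a(z)+h\,r_{z,h}$. The symbols $r_{z,h}$ are bounded in $S_1$, because
\[
|r_{z,h}(\zeta)|\le\|\nabla a\|_{L^\infty}|\zeta|,\qquad
|\partial^\alpha r_{z,h}(\zeta)|\le\|\partial^\alpha a\|_{L^\infty}\quad(\alpha\ne0).
\]
For $\psi\in\cS(\rr d)$ put $\psi_{z,h}=(\overline{r_{z,h}})^w\psi$. By \eqref{eq:covh} applied to $\overline a$,
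\begin{equation}\label{eq:key}
\begin{aligned}
(a_h^wu,\Pi(z/h)\psi)
&=\big(u,\Pi(z/h)(\overline{a(z)}\,\psi+h\,\psi_{z,h})\big)\\
&=a(z)\,V_\psi u(z/h)+h\,V_{\psi_{z,h}}u(z/h).
\end{aligned}
\end{equation}
We prove by induction on the integer $n\ge-M$ that
\begin{equation}\label{eq:ind}
\sup_{\psi\in\cB,\ z\in U}|V_\psi u(z/h)|=\cO(h^n)
\quad\text{for every bounded set }\cB\subseteq\cS(\rr d).
\end{equation}
For $n=-M$ this follows from \eqref{eq:temp}. Assume it for $n$, and let $\cB$ be bounded. By Lemma~\ref{lem:bdd} the set
\[
\cB'=\{\psi_{z,h}:\psi\in\cB,\ z\in U,\ 0<h\le1\}
\]
is bounded too. So the last term of \eqref{eq:key} is $\cO(h^{n+1})$, uniformly for $\psi\in\cB$ and $z\in U$. The left-hand side has modulus at most $\|a_h^wu\|_{L^2}\|\psi\|_{L^2}$, which is uniformly $\cO(h^\infty)$. Division by $a(z)$ gives \eqref{eq:ind} for $n+1$. Taking $\cB=\{\fy\}$ we obtain \eqref{eq:G}.

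\smallskip
\emph{Step 2. If $\supp a\subseteq U$, then \eqref{eq:G} implies \eqref{eq:H}.}

Apply \eqref{eq:inv} to $(a_h^wu,g)=(u,(\overline{a_h})^wg)$, replace $z$ by $z/h$, and use \eqref{eq:covh}. Taking the supremum over $g\in\cS(\rr d)$ with $\|g\|_{L^2}=1$, we find
\begin{equation}\label{eq:split}
\|a_h^wu\|_{L^2}\le h^{-2d}\int_{\rr{2d}}|V_\fy u(z/h)|\,\|a_{z,h}^w\fy\|_{L^2}\,\dd z.
\end{equation}
The symbols $a_{z,h}$ are bounded in $S_0$. By Lemma~\ref{lem:bdd} and \eqref{eq:G}, the integral over $U$ is $\cO(h^\infty)$.

Since $\supp a$ is a compact subset of $U$, there is $c>0$ such that $\dist(z,\supp a)\ge c\eabs{z}$ for all $z\notin U$. For such $z$ we have $|\zeta|\ge c\eabs{z}/h$ when $\zeta\in\supp a_{z,h}$. Thus for each $N$ the symbols $(\eabs{z}/h)^Na_{z,h}$, $z\notin U$, are bounded in $S_N$, and Lemma~\ref{lem:bdd} gives
\begin{equation}\label{eq:far}
\|a_{z,h}^w\fy\|_{L^2}\lesssim(h/\eabs{z})^N,\qquad z\notin U.
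\end{equation}
By \eqref{eq:temp} we have $|V_\fy u(z/h)|\lesssim(\eabs{z}/h)^M$. The integral over $\rr{2d}\setminus U$ is therefore $\cO(h^{N-M})$ for every $N>M+2d$. This proves \eqref{eq:H}.

\smallskip
Now let $z_0\ne0$. If $z_0\notin\HWF(u)$, Step~1 with $U=\{|a|>1/2\}$ shows that $z_0\notin\WF(u)$. If $z_0\notin\WF(u)$, Step~2 with any $a\in C_c^\infty(U)$ such that $a(z_0)=1$ shows that $z_0\notin\HWF(u)$.
\end{proof}

\begin{rem}
Apply the two steps in succession with $U=\{|a|>\ep\}$. They show that if \eqref{eq:H} holds for $a$, then it holds for every $b\in C_c^\infty(\{a\ne0\})$. So the invariance result \cite[Theorem~A.8]{SW}, for which the calculus of that paper was built, is here a consequence of the proof.
\end{rem}

\section{Anisotropic wave front sets}\label{sec:aniso}

Let $p,q>0$ and $\theta_h(x,\xi)=(h^px,h^q\xi)$. Zhu \cite[Section~1.3]{Zh} defines the quasi-homogeneous wave front set $\mathrm{WF}^\infty_{p,q}(u)$ as follows. A point $z_0$ lies outside it if
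\[
\|a(h^px,h^qD)u\|_{L^2}=\cO(h^\infty)
\]
for some $a\in C_c^\infty(\rr{2d})$ with $a(z_0)\ne0$, in the Kohn--Nirenberg quantization. Inspired by this, Rodino and Wahlberg \cite[Section~4]{RW2} define the anisotropic Gabor wave front set $\mathrm{WF}_{\mathrm g}^{p,q}(u)\subseteq\rr{2d}\setminus\{0\}$. A point $z_0\ne0$ lies outside it if
\[
\sup_{z\in U}|V_\fy u(\theta_h^{-1}z)|=\cO(h^\infty)
\]
for some bounded open set $U\ni z_0$. We do not know of a published proof that the two notions agree.

\begin{thm}
For $p,q>0$ and $u\in\cS'(\rr d)$ we have $\mathrm{WF}_{\mathrm g}^{p,q}(u)=\mathrm{WF}^\infty_{p,q}(u)\setminus\{0\}$.
\end{thm}

\begin{proof}
For $t\in\{0,1\}$ define $\mathrm{Op}_t(b)$ by writing $tx+(1-t)y$ for $(x+y)/2$ in \eqref{eq:weyl}. Then $\mathrm{Op}_1(b)$ is the Kohn--Nirenberg operator, and its formal adjoint is $\mathrm{Op}_0(\overline b)$. The identity $\mathrm{Op}_t(1)=I$, formula \eqref{eq:cov} and Lemma~\ref{lem:bdd} hold with the same proofs.

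Replacing $h$ by a power of $h$, we may assume that $\min(p,q)=1$. Then $\|\theta_h\|=h$ and $\|\theta_h^{-1}\|=h^{-\kappa}$, where $\kappa=\max(p,q)$. Repeat the proof of Theorem~\ref{thm:main} with $a_h=a\circ\theta_h$, with $a_{z,h}(\zeta)=a(z+\theta_h\zeta)$, and with $\theta_h^{-1}z$ in place of $z/h$.

In Step~1 the bounds on $r_{z,h}$ are unchanged. We put $\psi_{z,h}=\mathrm{Op}_0(\overline{r_{z,h}})\psi$ and start the induction at an integer $n\le-\kappa M$. In Step~2 we have $h|\zeta|\ge|\theta_h\zeta|\ge c\eabs{z}$ for $z\notin U$ and $\zeta\in\supp a_{z,h}$, so \eqref{eq:far} holds for $\mathrm{Op}_1(a_{z,h})\fy$. The Jacobian in \eqref{eq:split} becomes $h^{-(p+q)d}$, and $|V_\fy u(\theta_h^{-1}z)|\lesssim h^{-\kappa M}\eabs{z}^M$. These fixed powers of $h$ do not affect the conclusion.
\end{proof}

\appendix

\section{The description by Shubin symbols}\label{app}

The Shubin class $G^0$ consists of all $a\in C^\infty(\rr{2d})$ such that $|\partial^\alpha a(z)|\le C_\alpha\eabs{z}^{-|\alpha|}$ for all $\alpha$. The next result, due to H\"ormander \cite{Ho} (see also \cite{RW1}), identifies Definition~\ref{def:gabor} with his original definition. We include a proof, so that Theorem~\ref{thm:main} is free of symbolic calculus under that definition too.

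We use that $f\in\cS'(\rr d)$ belongs to $\cS(\rr d)$ if and only if $V_\fy f$ decays rapidly, that is, faster than every power of $\eabs{z}^{-1}$ \cite[Theorem~11.2.5]{Gr}. For $f\in\cS(\rr d)$, integration by parts shows that $V_\psi f$ decays rapidly, uniformly over each bounded set of windows $\psi$.

\begin{prop}
Let $u\in\cS'(\rr d)$ and $z_0\ne0$. Then $z_0\notin\WF(u)$ if and only if there is $a\in G^0$ with $a^wu\in\cS(\rr d)$ and $\liminf_{s\to+\infty}|a(sz_0)|>0$.
\end{prop}

\begin{proof}
Suppose that $a$ is such a symbol. For $|z-z_0|\le|z_0|/2$ the bound on $\nabla a$ gives $|a(z/h)-a(z_0/h)|\lesssim|z-z_0|$. Hence $|a(z/h)|\ge\ep>0$ for all $z$ in a small ball $U$ about $z_0$ and all $h$ below some $h_0>0$. For $z\in U$, Peetre's inequality gives $\eabs{z/h+\zeta}^{-1}\lesssim h\eabs{\zeta}$. So the symbols
\[
r_{z,h}(\zeta)=h^{-1}\big(a(z/h+\zeta)-a(z/h)\big)
\]
are bounded in $S_2$. With $\psi_{z,h}=(\overline{r_{z,h}})^w\psi$, formula \eqref{eq:cov} yields
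\[
V_\psi(a^wu)(z/h)=a(z/h)\,V_\psi u(z/h)+h\,V_{\psi_{z,h}}u(z/h).
\]
The left-hand side is $\cO(h^\infty)$, uniformly for $z\in U$ and $\psi$ in a bounded set. The induction of Step~1 gives \eqref{eq:G} for $h<h_0$, and \eqref{eq:temp} covers $h\ge h_0$.

Conversely, let $z_0\notin\WF(u)$. By Theorem~\ref{thm:main} and Step~1 of its proof, \eqref{eq:ind} holds for all $n$ on some neighborhood $U$ of $z_0$. As in Section~\ref{sec:wf}, it follows that $V_\psi u$ decays rapidly on a fixed open cone $\Gamma\ni z_0$, uniformly over each bounded set of windows. Choose a smooth $a$ that is supported in a closed cone contained in $\Gamma\cup\{0\}$, is homogeneous of degree zero for $|z|\ge1$, and satisfies $a(z_0/|z_0|)=1$. Then $a\in G^0$, and by \eqref{eq:cov}
\[
V_\fy(a^wu)(z)=V_{\psi_z}u(z),\qquad\psi_z=\overline a(z+\cdot)^w\fy.
\]
The windows $\psi_z$ form a bounded set by Lemma~\ref{lem:bdd}, so this function decays rapidly on $\Gamma$. For $z\notin\Gamma$ we have $\dist(z,\supp a)\ge c|z|$ with $c>0$, so the symbols $|z|^N\overline a(z+\cdot)$ are bounded in $S_N$. Lemma~\ref{lem:bdd} and \eqref{eq:temp} give $|z|^N|V_{\psi_z}u(z)|\lesssim\eabs{z}^M$ for $z\notin\Gamma$ and every $N$. Thus $V_\fy(a^wu)$ decays rapidly on all of $\rr{2d}$, and $a^wu\in\cS(\rr d)$.
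\end{proof}

\end{document}
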